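\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\tr}{\operatorname{tr}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{On sums of four idempotent matrices in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Seguins Pazzis showed that, in characteristic $p>0$, a large enough square matrix with trace in $\F_p$
is a sum of five idempotents, and of four over $\F_p$ itself. We give a short, self-contained proof.
It shows moreover that four idempotents suffice over every field of characteristic $p$ once the size reaches $5p^2$.
\end{abstract}

\section{Introduction}

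Throughout, we fix a field $\K$ of characteristic $p>0$, with prime subfield $\F_p$.
A matrix $P \in \Mat_n(\K)$ is idempotent when $P^2=P$. Its trace is then the image of its rank in $\K$,
so a sum of idempotents has its trace in $\F_p$. Let $s_n(\K)$ be the least integer $s$ such that
all matrices of $\Mat_n(\K)$ with trace in $\F_p$ are sums of $s$ idempotents.

\vskip 2mm
The main results of de Seguins Pazzis in \cite{dSP} read as follows:
\begin{enumerate}[(i)]
\item $s_n(\K) \leq 5+\lfloor (p-1)/n \rfloor$ for all $n \geq 2$;
\item $s_n(\F_p) \leq 4$ for all large enough $n$.
\end{enumerate}
His proofs rest on the classification of sums and differences of two idempotents \cite{HP,dSPidem2}
and on a completion lemma for cyclic matrices \cite{dSPLC3}. For (ii), he also needs a trace-adjusting construction,
a combinatorial study of two involutions of $\F_p$ for scalar matrices, and an embedding lemma for matrices of small rank.

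We will reprove (i) and (ii), assuming only the Jordan and rational canonical forms.
The method is to prescribe the diagonal of a matrix by Fillmore's theorem, and then to cut the matrix into two triangular pieces.
This splitting is classical: it gives the crude bound $4p$ in \cite{dSP}, and it is used for sums of square-zero matrices
(see \cite{dSPsq}). With a suitable diagonal, it gives (i) in a few lines (Theorem \ref{five}), and it gives (ii) for matrices
that are far from scalar. The others, scalar or not, are settled by one short induction, together with an explicit formula when $p=2$.
The argument works over any $\K$ (Theorem \ref{four}), and so it answers the question left open at the end of \cite{dSP}.

Sections \ref{twosection} and \ref{fillsection} contain the three known facts that we need, each with a direct proof.

\section{Notation and conventions}

We write $D(A_1,\dots,A_r)$ for the direct sum of square matrices $A_1,\dots,A_r$, some of which may have size $0$,
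and $A \sim B$ when $A$ and $B$ are similar. An integer that is used as a scalar stands for its image in $\K$.

A sum of $k$ idempotents is called a \textbf{$k$-sum}. For a given $k$, the class of $k$-sums is closed under similarity
and under direct sums; we use this without further mention.

\section{Some sums of two idempotents}\label{twosection}

The next two lemmas are elementary special cases of the classification in \cite{HP,dSPidem2}.
Block idempotents like those in the second proof are standard in operator theory (cf.\ \cite{PT}).

\begin{lemme}\label{unipotent}
Every unipotent matrix is a $2$-sum.
\end{lemme}

\begin{proof}
It is enough to treat a Jordan block $J$ with eigenvalue $1$. Set $E:=D(1,0,1,0,\dots)$ and $F:=I-E$.
The non-zero off-diagonal entries of $J$ have indices of opposite parities, so $EJE=E$ and $FJF=F$.
Hence $EJ$ and $FJ$ are idempotent, and their sum is $J$.
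\end{proof}

\begin{lemme}\label{mirror}
Assume $p \neq 2$. Let $T$ be a square matrix, and let $Y$ be either $T$ itself or
$\begin{bmatrix} \varepsilon & R \\ 0 & T \end{bmatrix}$, where $\varepsilon \in \{0,2\}$ and $R$ is a row.
Then $D(Y,2I-T)$ is a $2$-sum.
\end{lemme}

\begin{proof}
For any $U \in \Mat_{a,b}(\K)$ and $V \in \Mat_{b,a}(\K)$, the matrix
$$\begin{bmatrix} U \\ I_b \end{bmatrix}\begin{bmatrix} V & I_b-VU \end{bmatrix}
=\begin{bmatrix} UV & U-UVU \\ V & I_b-VU \end{bmatrix}$$
is idempotent, because the product of its two factors in the reverse order is $I_b$.
Adding the idempotent attached to $(-U,-V)$, we see that $D(2UV,2I_b-2VU)$ is a $2$-sum.

If $Y=T$, take $U=\frac{1}{2}T$ and $V=I$. If $\varepsilon=0$, take
$U=\frac{1}{2}\begin{bmatrix} R \\ T \end{bmatrix}$ and $V=\begin{bmatrix} 0 & I \end{bmatrix}$.
If $\varepsilon=2$, the previous case applied to $2I-Y$ gives idempotents $P,Q$ with $D(2I-Y,T)=P+Q$,
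and then $D(Y,2I-T)=(I-P)+(I-Q)$.
\end{proof}

\section{A review of Fillmore's theorem}\label{fillsection}

We recall the usual proof, to make it clear that the result holds over every field.

\begin{lemme}[Fillmore \cite{Fillmore}]\label{fillmore}
Let $A \in \Mat_n(\K)$ be non-scalar, and let $d_1,\dots,d_n \in \K$ have sum $\tr A$.
Then $A$ is similar to a matrix with diagonal $(d_1,\dots,d_n)$.
\end{lemme}

\begin{proof}
Choose $x$ such that $x$ and $Ax$ are linearly independent. In a basis starting with $x$ and $Ax-d_1x$, the matrix becomes
$\begin{bmatrix} d_1 & * \\ e & A' \end{bmatrix}$, where $e=(1,0,\dots,0)^T$. This settles the case $n=2$.
If $n \geq 3$, conjugating by $\begin{bmatrix} 1 & w \\ 0 & I \end{bmatrix}$ with $w=(0,1,0,\dots,0)$ preserves the entry $d_1$
and turns $A'$ into $A'-ew$. As $ew$ is non-scalar, we may thus assume that $A'$ is non-scalar, and apply induction to it.
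\end{proof}

\section{A general upper bound}

\begin{prop}\label{corner}
Let $A \in \Mat_n(\K)$ and let $t \geq 0$ be an integer such that $\tr A=2n+t$.
Then $A$ is a $4$-sum under either of the following assumptions:
\begin{enumerate}[(a)]
\item $t \leq 1$ and $A$ is non-scalar;
\item there are vectors $x_0,\dots,x_t$ such that $x_0,Ax_0,\dots,x_t,Ax_t$ are linearly independent.
\end{enumerate}
\end{prop}

\begin{proof}
We claim that $A \sim \begin{bmatrix} 3I_t & B \\ C & M \end{bmatrix}$, where all the diagonal entries of $M$ equal $2$.
In case (a), this is Lemma \ref{fillmore}. In case (b), take a basis starting with
$$x_1,\ \dots,\ x_t,\quad Ax_1-3x_1,\ \dots,\ Ax_t-3x_t,\quad x_0,\ Ax_0.$$
The upper-left block is then $3I_t$. The lower-right block has trace $2(n-t)$, and it is non-scalar because of the
pair $(x_0,Ax_0)$. Applying Lemma \ref{fillmore} to that block proves the claim.

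Now write $M=L+U$, with $L$ lower triangular, $U$ upper triangular, and both with diagonal $(1,\dots,1)$. Then
$$A \sim \begin{bmatrix} I_t & 0 \\ C & L \end{bmatrix}+\begin{bmatrix} 2I_t & B \\ 0 & U \end{bmatrix}.$$
The first term is unipotent. The second is similar to $D(2I_t,U)$, since $2$ is not an eigenvalue of $U$.
By Lemma \ref{unipotent}, both terms are $2$-sums.
\end{proof}

\begin{theo}\label{five}
If $n \geq 2$, then $s_n(\K) \leq 5+\bigl\lfloor \frac{p-1}{n} \bigr\rfloor$. In particular, $s_n(\K) \leq 5$ for $n \geq p$.
\end{theo}

\begin{proof}
Let $A \in \Mat_n(\K)$ have trace $2n+1+k$, with $k \in \{0,\dots,p-1\}$.
Write $k=an+r$ with $a=\lfloor k/n \rfloor$, and set $\ell:=\max(r,1)$, so that $1 \leq \ell \leq n-1$.
The matrices $Q=\begin{bmatrix} I_\ell & * \\ 0 & 0 \end{bmatrix}$ of $\Mat_n(\K)$ are idempotent, and we can choose the upper-right block
so that $A-aI_n-Q$ is non-scalar. The trace of this matrix is $2n+1+r-\ell \in \{2n,2n+1\}$, so it is a $4$-sum by
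Proposition \ref{corner}(a). Hence $A$ is a sum of $a+5$ idempotents.
\end{proof}

\section{Fields of characteristic $2$}

The following result of \cite{dSP} is now immediate.

\begin{prop}\label{cartwo}
If $p=2$, then $s_n(\K) \leq 4$ for all $n \geq 1$.
\end{prop}

\begin{proof}
Non-scalar matrices with trace in $\F_2$ are covered by Proposition \ref{corner}(a).
If $\alpha I_n$ has its trace in $\F_2$, then either $\alpha \in \F_2$ and $\alpha I_n$ is idempotent, or $n$ is even and we use
$$\alpha I_2=\begin{bmatrix} \alpha & \alpha \\ 1+\alpha & 1+\alpha \end{bmatrix}
+\begin{bmatrix} 1 & \alpha \\ 0 & 0 \end{bmatrix}
+\begin{bmatrix} 1 & 0 \\ 1+\alpha & 0 \end{bmatrix}
+\begin{bmatrix} 0 & 0 \\ 0 & 1 \end{bmatrix}.$$
Each term has trace $1$ and determinant $0$, so it is idempotent.
\end{proof}

\section{The asymptotic upper bound for arbitrary fields}

\begin{theo}\label{four}
If $n \geq 5p^2$, then every matrix of $\Mat_n(\K)$ with trace in $\F_p$ is a sum of four idempotents.
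\end{theo}

By Proposition \ref{cartwo}, we may assume from now on that $p$ is odd.

The matrices that escape Proposition \ref{corner}(b) have a large scalar direct summand, and the next lemma puts that summand to use.
Its proof builds a chain of overlapping $2$-sums. Such chains are familiar from the decomposition of scalars into four idempotents
(see \cite{RS}, and \cite{Rab} for related results on finite-rank perturbations of scalar operators).
The closest precedent is the embedding lemma of \cite{dSP}, which uses Jordan blocks of decreasing sizes for one value of the scalar.
Here the scalar is arbitrary, and only the diagonal of a triangular matrix has to be tracked.

\begin{lemme}[Absorption lemma]\label{absorb}
Let $\alpha \in \K$ and $\beta:=\alpha-2$. Let $m \geq 1$, let $0 \leq k_1<\dots<k_m$ be integers with sum $q$, and let
$Y=(y_{i,j}) \in \Mat_m(\K)$ be upper triangular with
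$$y_{i,i}+k_i\beta \in \{0,2\} \quad \text{for all $i$.}$$
Then $D(X+Y,\alpha I_q)$ is a $4$-sum for every $2$-sum $X \in \Mat_m(\K)$.
\end{lemme}

\begin{proof}
It is enough to find $Z \in \Mat_q(\K)$ such that $D(Y,Z)$ and $\alpha I_q-Z$ are $2$-sums, since
$$D(X+Y,\alpha I_q)=D(X,\alpha I_q-Z)+D(Y,Z).$$
We do so by induction on $q$. If $q=0$, then $m=1$ and $Y \in \{0,2\}$ is already a $2$-sum.

Let $q>0$. Define $T$ by deleting the first row and column of $Y$ if $k_1=0$, and set $T:=Y$ otherwise.
By Lemma \ref{mirror}, $D(Y,2I-T)$ is a $2$-sum. The matrix $T+\beta I$ satisfies the assumption on $Y$ for the integers $k_i-1$,
where $i$ ranges over the indices with $k_i>0$. Their sum is $q$ minus the size of $T$, which is less than $q$.
By induction, there is a matrix $Z'$ such that $D(T+\beta I,Z')$ and $\alpha I-Z'$ are $2$-sums.
Then $Z:=D(2I-T,\alpha I-Z')$ has size $q$, and both
$$D(Y,Z)=D(Y,2I-T,\alpha I-Z') \quad \text{and} \quad \alpha I_q-Z=D(T+\beta I,Z')$$
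are $2$-sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $A \in \Mat_n(\K)$ have trace $2n+t$, with $t \in \{0,\dots,p-1\}$.
The invariant factors of $A$ of degree $1$ are all equal, so
$$A \sim D(C_1,\dots,C_s,\alpha I_{n-N}),$$
where $\alpha \in \K$ and the $C_j$ are companion matrices of size at least $2$, with total size $N$.
Set $\beta:=\alpha-2$. As in \cite{dSP}, we argue according to the value of $N$.

\begin{itemize}
\item \emph{The case $N \geq 3p$.} A companion matrix of size $d \geq 2$ acts on the standard basis by
$e_1 \mapsto e_2$, $e_3 \mapsto e_4$, and so on, which gives $\lfloor d/2 \rfloor \geq d/3$ disjoint pairs of basis vectors.
Altogether we get at least $p \geq t+1$ such pairs, and Proposition \ref{corner}(b) applies.

\item \emph{The case $0<N<3p$.} Set $m:=3p$ and $q:=n-m$. Then $A \sim D(A_1,\alpha I_q)$, where $A_1 \in \Mat_m(\K)$ is non-scalar
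and $\tr A_1=2m+t-q\beta$. Since $n \geq 5p^2 \geq m(m+1)/2$, we have $q \geq 0+1+\dots+(m-1)$,
so $q$ is a sum of integers $0 \leq k_1<\dots<k_m$.
Since $p$ is odd and $m \geq p$, there are $\varepsilon_1,\dots,\varepsilon_m \in \{0,2\}$ with sum $m+t$ in $\F_p$.

By Lemma \ref{fillmore}, $A_1$ is similar to a matrix with diagonal entries $1+\varepsilon_i-k_i\beta$.
Split it as $X+Y$, with $X$ lower triangular with diagonal $(1,\dots,1)$ and $Y$ upper triangular with diagonal entries
$\varepsilon_i-k_i\beta$. Lemmas \ref{unipotent} and \ref{absorb} show that $A$ is a $4$-sum.

\item \emph{The case $N=0$.} Here $A=\alpha I_n$ and $n\beta=t$.
For any integer $d \geq 1$ with $d\beta \in \{0,1\}$, the matrix $\alpha I_d$ is a $4$-sum: apply Lemma \ref{absorb} with
$m=1$, $k_1=d-1$, $X=d\beta$ and $Y=2-(d-1)\beta$.
If $t=0$, we take $d=n$. Otherwise $\beta$ is a non-zero element of $\F_p$, and we choose $d \in \{1,\dots,p-1\}$ with $d\beta=1$.
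Then $r:=n-td$ is positive and $r\beta=0$. Thus $A$ is the direct sum of $t$ copies of $\alpha I_d$ and of $\alpha I_r$,
all of which are $4$-sums. \qedhere
\end{itemize}
\end{proof}

\begin{Rem}
The number four cannot be lowered in general. Tang, Zhou and Su \cite[Theorem 1.1]{TZS} proved that, over a field with more than three elements,
there is in each size a matrix that is not a sum of three idempotents. Hence $s_n(\F_p)=4$ whenever $p \geq 5$ and $n \geq 5p^2$.
\end{Rem}

\end{document}
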